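# Robust long-term investment: outperformance duality and a nonconvex Hamilton–Jacobi limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multi-factor markets with uncertain drifts and covariances, in which the factor reverts under every prior. Let $\Lambda(\lambda)$ be the smallest constant in the ergodic Bellman equation of robust power utility. We prove that the optimal worst-case probability of beating a growth rate $c$ decays with exponent $\sup_\lambda\{\lambda c-\Lambda(\lambda)\}$, for every $c$ and without convexity, smoothness or steepness of $\Lambda$. Under a further condition, automatic in the one-factor model, every bounded continuous increasing criterion has a limit governed by the equation $w_t=\Lambda(w_x)$. One strategy attains all these limits. Examples show that $\Lambda$ can be nonconvex and that no stationary strategy need be even nearly optimal.

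## 1. Introduction

An investor who distrusts any single model may rank a terminal wealth $X$ by its worst-case expected utility $\inf_{Q\in\mathcal Q}E_Q[u(X)]$ over a class $\mathcal Q$ of priors [13]. Over a long horizon $T$, the relevant feature of a strategy $\pi$ is its growth rate $L_T^\pi=T^{-1}\ln X_T^\pi$. The relevant utilities have the form $e^{Tf(L)}$ with $f$ increasing. The basic problem is thus to compute
$$\lim_{T\uparrow\infty}\frac1T\ln\sup_\pi\inf_{Q\in\mathcal Q}E_Q\big[e^{Tf(L_T^\pi)}\big]\tag{1.1}$$
and to find a strategy that attains it. The choice $f(x)=\lambda x$ gives power utility. A step from $-\infty$ to $0$ at $c$ gives the probability of outperforming the rate $c$.

For a single prior, the growth rate $\Lambda(\lambda)$ of power utility is convex and is described by an ergodic Bellman equation (EBE). Pham [20] showed that the outperformance exponent is the Legendre transform of $\Lambda$ when $\Lambda$ is differentiable and steep. Puhalskii [21] removed steepness for multidimensional models with Lipschitz coefficients that satisfy a nondegeneracy condition. In both papers it suffices to use stationary strategies, that is, fixed functions of the factor.

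The robust problem was posed by Knispel [16] for one factor with uncertain drifts. He identified the growth rate of robust power utility provided that the EBE has a solution with certain ergodicity properties, and he left open whether such a solution exists in general. He also stated a robust version of Pham's theorem under smoothness and steepness hypotheses, referring to his thesis for the proof. Later work treats robust downside probabilities [18], ergodic BSDEs for robust power utility [17], and risk-sensitive games whose cost is dominated by a Lyapunov function [5].

The obstacle is that an infimum over priors destroys the convexity on which the Gärtner–Ellis method rests. We use a different method and allow several factors, several assets and mutually singular priors. Our only standing stability assumption concerns the priors themselves. The results are as follows.

1. The robust outperformance duality holds at every threshold, with no hypothesis on $\Lambda$ (Theorem 3.1).
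2. The smallest EBE constant is attained whenever it is finite. It is the growth rate of robust power utility for all but countably many $\lambda\in(0,1)$, and for all of them in Knispel's model with mean reversion (Theorem 3.2).
3. The general limit (1.1) is the value at $(1,0)$ of the viscosity solution of $w_t=\Lambda(w_x)$, $w(0,\cdot)=f$ (Theorem 3.3). It is given by Varadhan's formula for all $f$ if and only if $\Lambda$ is convex.
4. Already in Knispel's model, $\Lambda$ can be nonconvex. Even when $\Lambda$ is convex, smooth and steep, all stationary strategies can miss the optimal outperformance exponent by a fixed amount (Section 7).

The upper bound in item 3 needs an extra assumption. We verify it for the one-factor model and for a large class of multi-factor models, but we do not know whether it can be dropped. Negative powers and downside probabilities are not treated.

Our strategy adapts its risk aversion to current wealth. For outperformance this is a version of Blackwell's approachability strategy [6]. Hamilton–Jacobi limits with a fast variable are familiar for uncontrolled processes [4, 11] and for games with periodic fast variables [1]. Here the fast variable is not compact, the controls are unbounded and the Hamiltonian takes infinite values. The construction of the smallest EBE constant follows ideas of [2, 14], and the splitting of capital among strategies is due to Cover [8].

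Section 2 introduces the model and Section 3 states the results. Section 4 solves the EBE. Section 5 contains the verification theorems, which are applied in Section 6. Section 7 treats the one-factor model and the examples.

## 2. The model and problem formulation

Let $\mathcal O\subseteq\mathbb R^d$ be open and connected, and fix $y_0\in\mathcal O$. Let $(Y,R)$ be the canonical process on $C([0,\infty);\mathcal O\times\mathbb R^n)$, with filtration $(\mathcal F_t)$. Here $Y$ is the factor and $R$ is the vector of cumulative excess returns. The short rate is $r(Y_t)$.

Ambiguity is described by a nonempty compact convex subset $\Gamma$ of a Euclidean space and by functions on $\mathcal O\times\Gamma$,
$$g\in\mathbb R^d,\qquad m\in\mathbb R^n,\qquad \Sigma=\begin{pmatrix}a&k\\k^\top&s\end{pmatrix}\in\mathbb R^{(d+n)\times(d+n)}.$$

**Assumption 2.1.** The functions $g,m,\Sigma$ are affine in $\eta\in\Gamma$ and locally Lipschitz in $y$. The matrix $\Sigma$ is positive semidefinite, and $a$ and $s$ are positive definite. The function $r$ is nonnegative and locally Lipschitz.

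The class $\mathcal Q$ consists of all laws under which $(Y,R)$ starts at $(y_0,0)$ and is an Itô process with drift $(g,m)(Y_t,\eta_t)$ and covariance rate $\Sigma(Y_t,\eta_t)$, for some progressive $\Gamma$-valued process $\eta$. We impose the Lyapunov condition of Donsker and Varadhan [10], uniformly in the prior.

**Assumption 2.2.** There is a nonnegative $\psi\in C^2(\mathcal O)$ such that both $\psi$ and
$$\ell:=-\max_{\eta\in\Gamma}\Big\{\tfrac12\operatorname{tr}(aD^2\psi)+g\cdot\nabla\psi+\tfrac12\nabla\psi^\top a\nabla\psi\Big\}$$
have compact sublevel sets in $\mathcal O$.

Both assumptions hold throughout. We fix $C_0\ge0$ with $\ell\ge-C_0$. No growth condition is placed on $m$ or $r$.

**Example 2.1 (One-factor model).** By this we mean that $\mathcal O=\mathbb R$, that $\Sigma$ is constant, and that on $\mathbb R\times\Gamma$
$$|g|\le C(1+|y|),\qquad yg\le C-c_0y^2\quad\text{with }c_0>0.$$
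One can take $\psi=\delta y^2$ with $\delta$ small. This contains the model of [16] whenever the factor is mean reverting uniformly in the prior. In [16] the priors are defined by Girsanov densities. Our proofs use only their characteristics and their stability under pasting, so they apply to that formulation too.

**Example 2.2 (Heston model with uncertain parameters).** Let $\mathcal O=(0,\infty)$, $g=\alpha-\beta y$ and $a=\xi^2y$, where $\beta>0$ and $2\alpha>\xi^2>0$ on $\Gamma$. One can take $\psi=\delta(y-\ln y)$ with $\delta$ small.

A *selector* is a locally Lipschitz map $\eta:\mathcal O\to\Gamma$. From each starting point it determines a unique law with $\eta_t=\eta(Y_t)$, and Assumption 2.2 excludes explosion. Switching to such a law at a finite stopping time turns a prior into a prior [22, Section 6.1].

The class $\mathcal A$ consists of the progressive $\mathbb R^n$-valued processes $\pi$ that are locally square integrable almost surely under every prior. The wealth solves $dX^\pi=X^\pi(r(Y)\,dt+\pi\cdot dR)$ with $X_0^\pi=1$.

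For $\lambda\ge0$ and $\varphi\in C^2$ put
$$\mathcal H_\lambda^{\pi,\eta}\varphi=\tfrac12\operatorname{tr}(aD^2\varphi)+g\cdot\nabla\varphi+\tfrac12\nabla\varphi^\top a\nabla\varphi+\lambda\Big(r+\pi\cdot(m+k^\top\nabla\varphi)-\tfrac{1-\lambda}2\pi^\top s\pi\Big).$$
By Itô's formula,
$$(X_t^\pi)^\lambda\exp\Big(\varphi(Y_t)-\int_0^t\mathcal H_\lambda^{\pi_v,\eta_v}\varphi(Y_v)\,dv\Big)\tag{2.1}$$
is a positive local martingale under a prior with control $\eta$.

For $\lambda\in[0,1)$ write $\kappa=\lambda/(1-\lambda)$ and $|z|_s^2=z^\top s^{-1}z$. Maximizing over $\pi$ gives
$$\mathcal H_\lambda^\eta\varphi:=\max_\pi\mathcal H_\lambda^{\pi,\eta}\varphi=\tfrac12\operatorname{tr}(aD^2\varphi)+g\cdot\nabla\varphi+\tfrac12\nabla\varphi^\top a\nabla\varphi+\lambda r+\tfrac\kappa2|m+k^\top\nabla\varphi|_s^2 .$$
Set $\mathcal H_\lambda=\min_{\eta\in\Gamma}\mathcal H_\lambda^\eta$. The EBE is the equation $\mathcal H_\lambda\varphi=A$ on $\mathcal O$, for a constant $A$. Define
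$$\Lambda(\lambda)=\inf\{A:\ \mathcal H_\lambda\varphi\le A\text{ for some }\varphi\in C^2(\mathcal O)\},\qquad0\le\lambda<1,$$
with $\inf\emptyset=\infty$. Put $\Lambda(1)=\Lambda(1-)$ and $\Lambda=\infty$ on $(1,\infty)$. Finally, let
$$\bar\lambda=\sup\{\lambda:\Lambda(\lambda)<\infty\},\qquad I(c)=\sup_{0\le\lambda<1}\{\lambda c-\Lambda(\lambda)\}.$$

The expression $\mathcal H_\lambda^{\pi,\eta}\varphi$ is affine in $\eta$, and it is jointly convex in $(\lambda,\varphi)$ because $\Sigma\ge0$. Hence $\mathcal H_\lambda^\eta\varphi$ is convex in $\eta$ and, for fixed $\eta$, jointly convex in $(\lambda,\varphi)$. Convexity in $\eta$ and a partition of unity give:
$$\text{if }A>\Lambda(\lambda),\text{ there are a selector }\eta\text{ and }\varphi\in C^2(\mathcal O)\text{ with }\mathcal H_\lambda^\eta\varphi\le A.\tag{2.2}$$

## 3. Heuristic outline and main results

Let $t$ be the fraction of the horizon that remains and let $x=T^{-1}\ln X$. Suppose that the value function is roughly $e^{Tw(t,x)}$. On a time interval that is long compared with $1$ but short compared with $T$, the investor then faces a power utility with parameter $w_x(t,x)$. This suggests
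$$w_t=\Lambda(w_x),\qquad w(0,\cdot)=f.\tag{3.1}$$

Since $\Lambda$ takes infinite values and is not known to be continuous, we define the solution by approximation. Theorem 4.1 shows that $\Lambda$ is nondecreasing and left-continuous, with $\Lambda(0)=0$. Hence the functions
$$H_j(p)=\inf_{\lambda\ge0}\{\Lambda(\lambda)+j(p-\lambda)^+\},\qquad p\in\mathbb R,\ j\in\mathbb N,$$
are nondecreasing and $j$-Lipschitz, vanish for $p\le0$, and increase to $\Lambda$ on $[0,\infty)$.

Let $\mathfrak F$ be the class of bounded, continuous, nondecreasing functions on $\mathbb R$. For $f\in\mathfrak F$, let $w_j^f$ be the bounded uniformly continuous viscosity solution of $w_t=H_j(w_x)$ with datum $f$, and put
$$w^f=\sup_jw_j^f.$$
If $f$ is Lipschitz and $\Lambda$ is finite and continuous on $[0,\operatorname{Lip}f]$, this is the usual viscosity solution of (3.1).

We use the comparison principle, stability and finite speed of propagation from [9]. In particular, $w_j^f$ increases in $t$, $x$ and $j$, and it lies between $f$ and $\sup f$. It is Lipschitz if $f$ is, and $f\mapsto w_j^f$ is a contraction in the supremum norm.

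The following theorems involve a single strategy $\hat\pi\in\mathcal A$, constructed in Section 5. It does not depend on $c$, $\lambda$, $f$ or $T$.

**Theorem 3.1.** *For every $c\in\mathbb R$,*
$$\lim_{T\uparrow\infty}\frac1T\ln\sup_{\pi\in\mathcal A}\inf_{Q\in\mathcal Q}Q[L_T^\pi\ge c]=\lim_{T\uparrow\infty}\frac1T\ln\inf_{Q\in\mathcal Q}Q[L_T^{\hat\pi}\ge c]=-I(c).$$

**Theorem 3.2.** *Let $\lambda\in(0,1)$. The EBE has a solution if and only if $\Lambda(\lambda)<\infty$, and $\Lambda(\lambda)$ is then the smallest constant for which it has one. Moreover,*
$$\Lambda(\lambda)\le\liminf_{T\uparrow\infty}\frac1T\ln\inf_QE_Q[(X_T^{\hat\pi})^\lambda]\le\limsup_{T\uparrow\infty}\frac1T\ln\sup_\pi\inf_QE_Q[(X_T^\pi)^\lambda]\le\Lambda(\lambda+).$$
*Thus the optimal growth rate is $\Lambda(\lambda)$ for all but countably many $\lambda$. It is $\Lambda(\lambda)$ for every $\lambda\in(0,1)$ in the one-factor model, and also whenever*
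$$\text{for each }\varepsilon>0,\quad r+\max_\eta|m|_s^2-\varepsilon\ell\ \text{ is bounded above.}\tag{3.2}$$

For general $f$ we need a nearly worst prior at one exponent to keep the growth finite at larger exponents.

**Assumption 3.1.** If $0<\lambda<\mu<\bar\lambda$ and $A>\Lambda(\lambda+)$, there are a selector $\eta$ and $\varphi,\chi\in C^2(\mathcal O)$ such that $\mathcal H_\lambda^\eta\varphi\le A$ and $\sup_{\mathcal O}\mathcal H_\mu^\eta\chi<\infty$.

**Theorem 3.3.** *Assumption 3.1 holds in the one-factor model, under (3.2), and when $\Gamma$ is a single point. Whenever it holds, we have for every $f\in\mathfrak F$*
$$\lim_{T\uparrow\infty}\frac1T\ln\sup_\pi\inf_QE_Q\big[e^{Tf(L_T^\pi)}\big]=\lim_{T\uparrow\infty}\frac1T\ln\inf_QE_Q\big[e^{Tf(L_T^{\hat\pi})}\big]=w^f(1,0).$$
*Varadhan's formula $w^f(1,0)=\sup_c\{f(c)-I(c)\}$ holds for all $f\in\mathfrak F$ if and only if $\Lambda$ is convex.*

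## 4. Existence of a solution to the ergodic Bellman equation

For $N\le\infty$ let
$$\mathcal H_{\lambda,N}=\min_\eta\max_{|\pi|\le N}\mathcal H_\lambda^{\pi,\eta}.$$
Choose smooth bounded domains $D_l\ni y_0$ that exhaust $\mathcal O$, with $\overline D_l\subset D_{l+1}$.

We use three known results on uniformly elliptic equations $F=0$.

- **(E1)** [3, Theorem 2.2]. A Bellman–Isaacs operator with Lipschitz coefficients and compact control sets has a Dirichlet eigenfunction on a smooth bounded domain. It is positive and locally $C^{1,\alpha}$ inside, continuous up to the boundary, and solves the equation in the viscosity sense.
- **(E2)** [19, Theorem 1.1]. Suppose that $F(y,0,0)=0$ and
$$|F(y,p,P)-F(y,p',P)|\le C(1+|p|+|p'|)|p-p'|,\qquad|F(y,0,P)-F(y',0,P)|\le C|y-y'||P|.$$
Then a bounded solution of $F(y,\nabla\varphi,D^2\varphi)=\phi$ with $\phi$ bounded satisfies interior $C^{1,\alpha}$ estimates in terms of these bounds.
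- **(E3)** [7, Theorems 6.6 and 8.1]. If $F(y,P)$ is concave in $P$ and $|F(y,P)-F(y',P)|\le C|y-y'|^\alpha(1+|P|)$, then viscosity solutions of $F(y,D^2\varphi)=0$ are $C^{2,\alpha'}$ for some $\alpha'>0$, with interior estimates.

**Lemma 4.1.** *Let $\lambda_l\to\lambda$ in $[0,1)$, $N_l\to\infty$ and $A_l\to A\in\mathbb R$; the value $N_l=\infty$ is allowed. Suppose that $\varphi_l\in C^2(D_l)$ satisfy $\mathcal H_{\lambda_l,N_l}\varphi_l=A_l$ and $\varphi_l(y_0)=0$. Then a subsequence converges in $C^2_{\rm loc}$ to a solution of $\mathcal H_\lambda\varphi=A$.*

*Proof.* We work on a compact set, with constants independent of $l$. Write the equation as
$$\min_\eta\{\tfrac12\operatorname{tr}(aD^2\varphi_l)+G_l(y,\nabla\varphi_l,\eta)\}=A_l.$$
The maximizing $\pi$ in the definition of $G_l$ can be chosen with $|\pi|\le C(1+|p|)$. Hence $G_l$ is Lipschitz in $p$ with constant $C(1+|p|)$ and Lipschitz in $y$ with constant $C(1+|p|^2)$. Also, for some $\beta\ge1$,
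$$\tfrac12p^\top ap\le G_l-g\cdot p\le\tfrac\beta2p^\top ap+C.$$

Let $\mathcal L=\frac12\operatorname{tr}(aD^2)+g\cdot\nabla$, evaluated at a Borel choice of the minimizing $\eta$. Then
$$\mathcal Le^{\varphi_l}\le Ce^{\varphi_l},\qquad\mathcal Le^{\beta\varphi_l}\ge-Ce^{\beta\varphi_l}.$$
Apply the weak Harnack inequality [12, Theorem 9.22] to $e^{\varphi_l}$. It bounds an $L^\epsilon$ mean by the infimum. Apply the local maximum principle [12, Theorem 9.20] with exponent $\epsilon/\beta$ to $e^{\beta\varphi_l}$. Together these give Harnack's inequality for $e^{\varphi_l}$, so $\varphi_l$ is locally bounded, uniformly in $l$.

Subtracting $G_l(y,0,\eta)$ inside the minimum changes the equation by a bounded term and puts it in the form (E2). This gives local $C^{1,\alpha}$ bounds. Treating $\nabla\varphi_l$ as a given Hölder function, we obtain local $C^{2,\alpha'}$ bounds from (E3). The constraint $|\pi|\le N_l$ is eventually inactive on compact sets, and we may pass to the limit. ∎

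**Theorem 4.1.** *Let $\lambda\in[0,1)$.*

(i) *There are constants $\Lambda_l\uparrow\Lambda(\lambda)$ and functions $u_l\in C^2(D_l)\cap C(\overline D_l)$, positive in $D_l$ and zero on $\partial D_l$, such that*
$$\max_{|\pi|\le l}\min_\eta\mathcal H_\lambda^{\pi,\eta}\ln u_l=\Lambda_l .$$

(ii) *If $\Lambda(\lambda)<\infty$, then $\mathcal H_\lambda\varphi=\Lambda(\lambda)$ has a solution $\varphi\in C^2(\mathcal O)$.*

(iii) *The function $\Lambda$ is nondecreasing and left-continuous, and $\Lambda(0)=0$. If $\bar\lambda>0$, then $\Lambda(0+)=0$.*

*Proof.* The map $u\mapsto u\,\mathcal H_{\lambda,l}\ln u$ is a Bellman–Isaacs operator. By (E1) it has a positive eigenfunction $u_l$ on $D_l$, with some eigenvalue $\Lambda_l$. Freezing $u_l$ and $\nabla u_l$ in the lower-order terms and applying (E3) gives $u_l\in C^2(D_l)$. The minimum and maximum can be interchanged, because $\mathcal H_\lambda^{\pi,\eta}$ is affine in $\eta$ and concave in $\pi$.

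Suppose that $\mathcal H_{\lambda,N}\varphi\le A$ near $\overline D_l$ with $N\ge l$. Evaluating at a maximum point of $\ln u_l-\varphi$ gives $\Lambda_l\le A$. Hence $\Lambda_l\le\Lambda_{l+1}\le\Lambda(\lambda)$. If $\lim\Lambda_l$ is finite, Lemma 4.1 yields a solution of the EBE with this constant, which must then equal $\Lambda(\lambda)$. This proves (i) and (ii).

Next let $A>\Lambda(\lambda)$, and take $\eta$ and $\varphi$ from (2.2). By Lemma A.1, the first time $\sigma\ge T$ at which $Y$ lies in a suitable fixed compact set is finite. With $\pi=0$, (2.1) gives $E_Q[e^{-A\sigma}]\le C$ under the prior of $\eta$, with $C$ independent of $T$. So $A\ge0$, and therefore $\Lambda\ge0$.

Since $\mathcal H_0^\eta0=0$, we have $\Lambda(0)=0$. Joint convexity gives $\Lambda(\theta\lambda)\le\theta\Lambda(\lambda)$ for $\theta\in(0,1)$. This proves monotonicity and the claim about $\Lambda(0+)$. Left-continuity follows from (ii) and Lemma 4.1. ∎

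## 5. Verification theorems

### 5.1. The investor's strategy

Fix a closed ball $B\subset\mathcal O$ centered at $y_0$. A *rule* for blocks of length $\tau$ consists of a function $\varpi\in C_c(\mathcal O;\mathbb R^n)$ and a number $h\in[0,\tau-1]$. On a block $[t,t+\tau]$, the rule invests $\varpi(Y)$ until time $t+h$ and then keeps all wealth in the bank. Write $\Delta=\ln(X_{t+\tau}/X_t)$.

**Lemma 5.1.** *Let $\lambda\ge0$, $\lambda\ne1$ and $A<\Lambda(\lambda)$. For every sufficiently large $\tau$ there are a rule, with $\varpi=0$ if $\lambda=0$, and a constant $M$ such that for all $Q\in\mathcal Q$ and $t\ge0$,*
$$E_Q\big[e^{\lambda\Delta};\ |\Delta|\le M,\ Y_{t+\tau}\in B\ \big|\ \mathcal F_t\big]\ge e^{A\tau}\quad\text{on }\{Y_t\in B\}.$$

*Proof.* All expectations are conditional on $\mathcal F_t$, and all constants are independent of $Q$ and $t$.

It suffices to prove the bound $2e^{A\tau}$ with the event $\{|\Delta|\le M\}$ replaced by the event that $Y$ stays in some compact set during the block. Indeed, on that event $\Delta$ agrees with a stopped log-return whose exponential moments are uniformly bounded. Discarding $\{|\Delta|>M\}$ therefore costs at most $Ce^{-M}$.

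(1) Let $\lambda<1$. Choose $l$ with $B\subset D_l$ and $\Lambda_l>A$, and normalize $u=u_l$ to have maximum $1$. For $\lambda>0$, the maximizer in Theorem 4.1(i) is unique by strict concavity, and hence continuous on $D_l$. For $\lambda=0$ use the maximizer $0$.

Given $0<\varepsilon<\min_Bu$, choose $\varpi\in C_c$ with $|\varpi|\le l$ that equals this maximizer on $\{u\ge\varepsilon\}$. Put $h=\tau-1$, and let $\zeta$ be the first time after $t$ at which $u(Y)\le\varepsilon$. Set
$$Z_v=(X_v/X_t)^\lambda e^{-\Lambda_l(v-t)}.$$
By (2.1), the process $Z\,u(Y)$ stopped at $\zeta\wedge(t+h)$ is a local submartingale. It is a true submartingale because all coefficients are bounded on $\overline D_l$. Thus
$$\min_Bu\le E_Q[Z_{t+h};\zeta>t+h]+\varepsilon E_Q[Z_{\zeta\wedge(t+h)}].$$
The last expectation is at most $e^{C\tau}$, with $C$ independent of $\varepsilon$. For small $\varepsilon$ we obtain
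$$E_Q[(X_{t+h}/X_t)^\lambda;\zeta>t+h]\ge\tfrac12e^{\Lambda_lh}\min_Bu .$$
In the last unit of time, wealth does not decrease. By Lemma A.2, $Y$ moves to $B$ within a compact set with probability bounded below independently of $\tau$. Since $\Lambda_l>A$, the claim follows for large $\tau$.

(2) Let $\lambda>1$ and $\tau\ge2$. Take a slightly larger concentric closed ball $B'\subset\mathcal O$. For large $N$, let $\varpi=Ne_1$ on $B'$ and $h=N^{-3/2}$. On the event that $Y$ stays in the interior of $B'$ until $t+h$,
$$(X_{t+h}/X_t)^\lambda\ge\mathcal E\exp\big(h(c_0N^2-CN)\big),\qquad c_0>0.$$
Here $\mathcal E$ is the stochastic exponential of $\lambda N$ times the martingale part of $R^1$, started at $t$ and stopped at $t+h$ or on exit.

Under the measure with density $\mathcal E$, the drift of $Y$ before exit is $O(N)$ and its covariance rate is bounded. Since $Nh\to0$, the event has probability at least $1/2$ under this measure for large $N$. By Lemma A.2, the rest of the block costs a factor $e^{-C\tau}$ independent of $N$. Since $N^2h\to\infty$, a large $N$ proves the claim. ∎

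**Proposition 5.1.** *Let $f\in\mathfrak F$ be Lipschitz, $j\in\mathbb N$ and $\varepsilon>0$. There are bounded strategies $\pi^T\in\mathcal A$, vanishing outside $[\sqrt T,T]$, such that*
$$\liminf_{T\uparrow\infty}\frac1T\ln\inf_QE_Q\big[e^{Tf(L_T^{\pi^T})}\big]\ge w_j^f(1,0)-4\varepsilon .$$

*Proof.* (1) Extend $w_j=w_j^f$ by $f(x)$ for $t<0$. Since $H_j\ge0$, the extension is a Lipschitz viscosity subsolution on $\mathbb R^2$. Its sup-convolution
$$W(t,x)=\max_{t',x'}\{w_j(t',x')-C_1(|t-t'|^2+|x-x'|^2)\}$$
satisfies $w_j\le W\le w_j+\varepsilon$ when $C_1$ is large.

Choose a maximizer measurably and put $(q,p)=2C_1(t'-t,x'-x)$. This vector lies in the superdifferential of $w_j$ at $(t',x')$. Hence $0\le p\le\operatorname{Lip}f$ and $q\le H_j(p)$. Using the same $(t',x')$ at other points gives
$$W(t-h,x+z)\ge W(t,x)-qh+pz-C_1(h^2+z^2).\tag{5.1}$$

(2) Choose an irrational $\gamma\in(0,\varepsilon/j)$. Apply Lemma 5.1 to each $\lambda=i\gamma\le\operatorname{Lip}f$, $i=0,1,\dots$, with $A=H_j(i\gamma)-\varepsilon$ and with common $\tau$ and $M$. For $p\in[i\gamma,(i+1)\gamma)$, the $i$th rule satisfies
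$$E_Q\big[e^{p\Delta};|\Delta|\le M,\ Y_{t+\tau}\in B\mid\mathcal F_t\big]\ge e^{(H_j(p)-3\varepsilon)\tau}\quad\text{on }\{Y_t\in B\}.\tag{5.2}$$
For $i\ge1$ this is Jensen's inequality with exponent $p/(i\gamma)\in[1,2)$. For $i=0$ it follows from $\Delta\ge0$.

(3) For large $T$, choose $T_0\in[\sqrt T,\sqrt T+\tau)$ such that $J=(T-T_0)/\tau$ is an integer. Put
$$T_\nu=T_0+\nu\tau,\qquad t_\nu=1-T_\nu/T,\qquad x_\nu=T^{-1}\ln X_{T_\nu}.$$
Keep all wealth in the bank until $T_0$. On $[T_\nu,T_{\nu+1}]$, use the rule associated with $p(t_\nu,x_\nu)$.

Each rule is a continuous function of $Y$. By Karandikar's pathwise integration [15], its log-return is a measurable function of the path that does not depend on $Q$. The recursion therefore defines one strategy for all priors.

Let $\Xi_\nu=e^{TW(t_\nu,x_\nu)}1_{\{Y_{T_\nu}\in B\}}$. From (5.1), (5.2) and $q\le H_j(p)$,
$$E_Q[\Xi_{\nu+1}\mid\mathcal F_{T_\nu}]\ge\Xi_\nu\exp\big(-3\varepsilon\tau-C_1(\tau^2+M^2)/T\big).$$
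Iterating gives $E_Q[\Xi_J]\ge E_Q[\Xi_0]e^{-3\varepsilon T-O(1)}$. Since $x_0\ge0$, Lemma A.2 gives $E_Q[\Xi_0]\ge e^{TW(t_0,0)-CT_0}$. Finally, $t_0\to1$ and $\Xi_J\le e^{T(f(L_T)+\varepsilon)}$. ∎

**Theorem 5.1.** *There is $\hat\pi\in\mathcal A$ such that for every $f\in\mathfrak F$,*
$$\liminf_{T\uparrow\infty}\frac1T\ln\inf_QE_Q\big[e^{Tf(L_T^{\hat\pi})}\big]\ge w^f(1,0).$$

*Proof.* Functions in $\mathfrak F$ extend continuously to $[-\infty,\infty]$. So $\mathfrak F$ has a countable uniformly dense subset of Lipschitz functions. Enumerate by $i$ the triples $(f,j,\varepsilon)$ with $f$ in this subset, $j\in\mathbb N$ and $1/\varepsilon\in\mathbb N$.

For integers $1\le i\le N$, put capital $2^{-i-1}N^{-2}$ into the strategy of Proposition 5.1 for triple $i$ and horizon $N$. Leave the rest in the bank. Only finitely many accounts have traded by any finite time, so their sum is the wealth of some $\hat\pi\in\mathcal A$.

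For fixed $i$ and large $N=\lfloor T\rfloor$, the condition $r\ge0$ gives
$$X_T^{\hat\pi}\ge2^{-i-1}N^{-2}X_N^{i,N},$$
where $X^{i,N}$ is the wealth of that strategy from unit capital. Hence $Tf(L_T^{\hat\pi})\ge Nf(L_N^{i,N})-o(T)$, uniformly over paths. The claim follows from Proposition 5.1 and the contraction property of $w^f$. ∎

### 5.2. Unfavorable priors

For a horizon $T$ we may set $\pi=0$ after $T$, so that $X_\sigma^\pi\ge X_T^\pi$ for $\sigma\ge T$. Write $K_b=\{\ell\le b\}$, where $b\ge\max\{1,\ell(y_0)\}$.

**Theorem 5.2.** *Let $0<\lambda<\mu<1$ and $A>\Lambda(\mu)$. There is a prior $Q$, given by a selector, such that*
$$\limsup_{T\uparrow\infty}\frac1T\ln\sup_\pi E_Q[(X_T^\pi)^\lambda]\le A.$$

*Proof.* Take $\eta$ and $\varphi$ from (2.2) at the exponent $\mu$. Let $\sigma$ be the first time after $T$ at which $Y\in K_b$. By (2.1), $E_Q[(X_\sigma^\pi)^\mu e^{-A\sigma}]\le C_b$ for all $\pi$ and $T$.

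Put $\vartheta=A\lambda/(\mu-\lambda)$ and take $b\ge\vartheta$. Hölder's inequality, Jensen's inequality and Lemma A.1 give
$$E_Q[(X_T^\pi)^\lambda]\le C_b^{\lambda/\mu}E_Q[e^{\vartheta\sigma}]^{1-\lambda/\mu}\le C_b'\,e^{A(1+C_0/b)T}.$$
Let $T\uparrow\infty$ and then $b\uparrow\infty$. ∎

**Theorem 5.3.** *Under Assumption 3.1, for every $f\in\mathfrak F$,*
$$\limsup_{T\uparrow\infty}\frac1T\ln\sup_\pi\inf_QE_Q\big[e^{Tf(L_T^\pi)}\big]\le w^f(1,0).$$

*Proof.* Write $w=w^f$ and $\omega=\sup f-\inf f$. If $\bar\lambda=0$, then $H_j(p)=jp^+$ and $w(1,0)=\sup f$, so there is nothing to prove. Assume that $\bar\lambda>0$.

(1) *A regularized supersolution.* The function $w$ is bounded, lower semicontinuous and nondecreasing in $x$. By stability it is a supersolution for every $H_j$. So every element $(q,p)$ of its subdifferential at a positive time satisfies $p\ge0$ and $q\ge\Lambda(p)$.

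The function $w(\theta t,\theta x)/\theta$ is the solution with datum $f(\theta\,\cdot)/\theta$. This datum tends uniformly to $f$ as $\theta\to1$. Therefore $w(\theta,0)\to w(1,0)$.

Fix $\delta\in(0,1/2)$, and choose $\varepsilon>0$ with $2\varepsilon\omega<\delta^2$. For $t\ge-\delta$ define
$$V(t,x)=\min_{t'\ge0,\,x'}\Big\{w\Big(t',\frac{x'}{1+\delta}\Big)+\frac{(t+2\delta-t')^2+(x-x')^2}{2\varepsilon}\Big\}.$$
A minimizer lies within distance less than $\delta$ of $(t+2\delta,x)$, so it has $t'>0$. Choose it measurably and put $(q,p)=\varepsilon^{-1}(t+2\delta-t',x-x')$. Then
$$q\ge\Lambda((1+\delta)p)\ge0,\qquad0\le p\le\bar p:=\bar\lambda/(1+\delta),$$
where the last bound holds because $q$ is finite. For $h\ge0$ with $t-h\ge-\delta$,
$$V(t-h,x+z)\le V(t,x)-qh+pz+\frac{h^2+z^2}{2\varepsilon}.\tag{5.3}$$
Applying (5.3) along a fine subdivision gives
$$V(t-h,x+z)\le V(t,x)+\bar p\,z^+.\tag{5.4}$$
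In particular $V$ is nondecreasing in $x$. As $\delta\downarrow0$, we also have, uniformly in $(t,x)$,
$$V(t,x)\ge f(x)-o(1),\qquad V(1,0)\le w(1+2\delta,0)=w(1,0)+o(1).\tag{5.5}$$

(2) *Choice of constants.* Fix $\mu\in(\bar p,\bar\lambda)$. Since $\Lambda$ is nondecreasing and $\Lambda(0+)=0$, there is $\gamma>0$ with $\bar p+3\gamma<\mu$ and
$$\Lambda(p+3\gamma)\le\Lambda((1+\delta)p)+\delta\qquad\text{for all }p\ge0.$$
For $p\in[0,\bar p]$, let $i$ be the integer with $\lambda_i:=i\gamma\in[p+\gamma,p+2\gamma)$. Put $A_i=\Lambda(\lambda_i+\gamma)+\delta$. Then $0\le A_i\le q+2\delta$.

Only finitely many $i$ occur. Assumption 3.1 provides selectors $\eta_i$, functions $\varphi_i,\chi_i$ and a constant $A'>0$ with
$$\mathcal H_{\lambda_i}^{\eta_i}\varphi_i\le A_i,\qquad\mathcal H_\mu^{\eta_i}\chi_i\le A'.$$
Now choose, in this order:

- $\beta=\min\{\delta,\ 2\varepsilon\delta,\ 2\varepsilon\gamma(\mu-\bar p)/A'\}$;
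- $b$ with $b\beta>\omega$;
- $C_2$ such that every $\varphi_i$ and $\chi_i$ oscillates by at most $\ln C_2$ on $K_b$;
- $\tau$ with $1+2C_2\le e^{\delta\tau}$.

(3) *The prior.* Fix $T$ and $\pi$. Put $\sigma_0=0$ and
$$\sigma_{\nu+1}=\inf\{t\ge\sigma_\nu+\tau:Y_t\in K_b\},\qquad t_\nu=1-\sigma_\nu/T,\qquad x_\nu=T^{-1}\ln X_{\sigma_\nu}^\pi .$$
Let $J$ be the first index with $\sigma_J\ge T$, so that $J\le T/\tau+1$.

Construct $Q$ by finitely many pastings. For $\nu<J$, use on $[\sigma_\nu,\sigma_{\nu+1})$ the selector $\eta_i$ associated with $p(t_\nu,x_\nu)$. This is well defined, because a pasting at $\sigma_\nu$ changes neither the law nor the wealth before $\sigma_\nu$.

For such a block write
$$S=\sigma_{\nu+1}-\sigma_\nu,\qquad\Delta=T(x_{\nu+1}-x_\nu).$$
By (2.1), both $e^{\lambda_i\Delta-A_iS}$ and $e^{\mu\Delta-A'S}$ have conditional expectation at most $C_2$ given $\mathcal F_{\sigma_\nu}$.

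Suppose that $S\le\beta T$, and let $\Theta=T[V(t_{\nu+1},x_{\nu+1})-V(t_\nu,x_\nu)]$. If $\Delta\le2\varepsilon\gamma T$, monotonicity in $x$ and (5.3) give
$$\Theta\le-qS+\delta S+(p+\gamma)\Delta^+\le3\delta S-A_iS+\lambda_i\Delta^+ .$$
If $\Delta>2\varepsilon\gamma T$, then (5.4) and the choice of $\beta$ give
$$\Theta\le\bar p\Delta\le\mu\Delta-A'S.$$
In both cases,
$$e^{\Theta-3\delta S}\le1+e^{\lambda_i\Delta-A_iS}+e^{\mu\Delta-A'S}.$$
Since $S\ge\tau$, it follows that
$$E_Q\big[e^{\Theta-4\delta S};S\le\beta T\mid\mathcal F_{\sigma_\nu}\big]\le1.$$

(4) *Conclusion.* Let $G$ be the event that all $J$ blocks have length at most $\beta T$. On $G$ we have $\sigma_J\le2T$. Iterating the last inequality gives
$$E_Q[e^{TV(t_J,x_J)};G]\le e^{T(V(1,0)+8\delta)}.$$
Lemma A.1 gives $Q[G^c]\le C(T+1)e^{-b\beta T}$, with $C$ independent of $\pi$ and $T$. So for large $T$ the event $G^c$ contributes at most $e^{T\inf f}$ to $E_Q[e^{Tf(L_T^\pi)}]$. Finally, $x_J\ge L_T^\pi$. Use (5.5), let $T\uparrow\infty$, and then let $\delta\downarrow0$. ∎

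## 6. Application to outperformance and power utility

The key observation is that the solution of (3.1) dominates the solution for every affine minorant of $\Lambda$. For $0\le c\le j$, the definition of $H_j$ gives $H_j(p)\ge cp-I(c)$. The equation with this affine Hamiltonian has the solution $f(x+ct)-tI(c)$. By comparison,
$$w^f(1,0)\ge f(c)-I(c).\tag{6.1}$$
For $c<0$ this also holds, because $I(c)=0$ and $w^f(1,0)\ge f(0)$.

*Proof of Theorem 3.1.* The function $I$ is finite and $1$-Lipschitz. Take $c'>c$ and $N>I(c')$. Choose $f\in\mathfrak F$ equal to $-N$ on $(-\infty,c]$ and to $0$ on $[c',\infty)$. Then
$$E_Q[e^{Tf(L_T^{\hat\pi})}]\le Q[L_T^{\hat\pi}\ge c]+e^{-NT}.$$
Theorem 5.1 and (6.1) give the lower bound $-I(c')$. Let $c'\downarrow c$.

By Chebyshev's inequality and Theorem 5.2, the upper limit is at most $\Lambda(\mu)-\lambda c$ whenever $0<\lambda<\mu<1$. It is also at most $0$. Let $\lambda\uparrow\mu$ and minimize over $\mu$. ∎

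*Proof of Theorem 3.2.* The statements about the EBE follow from Theorem 4.1, and the upper bound follows from Theorem 5.2.

For the lower bound, let $f_N(x)=\max\{-N,\min\{\lambda x,N\}\}$ with $N>\lambda j$. The Hamiltonian $H_j$ propagates information with speed at most $j$. Thus $w_j^{f_N}(1,0)$ is the value at $(1,0)$ of the solution $\lambda x+tH_j(\lambda)$, that is,
$$w_j^{f_N}(1,0)=H_j(\lambda).\tag{6.2}$$
Since $e^{Tf_N(L_T)}\le X_T^\lambda+e^{-NT}$, Theorem 5.1 gives the lower bound $H_j(\lambda)$. Let $j\uparrow\infty$.

Now assume (3.2). For $\mu\in(0,1)$ put $\kappa=\mu/(1-\mu)$, $\epsilon=1/(1+2\kappa)$ and $\chi=\epsilon\psi$. Since $ks^{-1}k^\top\le a$,
$$\mathcal H_\mu^\eta\chi\le-\epsilon\ell+\mu r+\kappa|m|_s^2\le C\qquad\text{for every }\eta\in\Gamma.\tag{6.3}$$
So $\Lambda$ is finite on $[0,1)$. Joint convexity gives $\Lambda((1-\theta)\lambda+\theta\mu)\le(1-\theta)\Lambda(\lambda)+\theta C$. Hence $\Lambda(\lambda+)=\Lambda(\lambda)$. The one-factor model is treated in Proposition 7.1. ∎

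*Proof of Theorem 3.3.* Assumption 3.1 is immediate when $\Gamma$ is a single point. Under (3.2) it follows from (2.2) and (6.3). For the one-factor model see Proposition 7.1. The limit formula is the combination of Theorems 5.1 and 5.3.

If $\Lambda$ is convex, so is $H_j$, and its Legendre transform satisfies $H_j^*\ge I$. The Hopf–Lax formula gives
$$w_j^f(1,0)=\sup_c\{f(c)-H_j^*(c)\}\le\sup_c\{f(c)-I(c)\}.$$
Together with (6.1), this proves Varadhan's formula.

Conversely, suppose that this formula holds for every $f_N$. Identity (6.2) is valid for all $\lambda\ge0$, and it gives
$$H_j(\lambda)\le\max\Big\{-N,\ \sup_c(\lambda c-I(c))\Big\}.$$
Hence $\Lambda$ is at most its convex biconjugate, and so it is convex. ∎

## 7. Explicit results

### 7.1. The one-factor model

**Proposition 7.1.** *In the one-factor model, Assumption 3.1 holds, and the upper bound $\Lambda(\lambda+)$ in Theorem 3.2 can be replaced by $\Lambda(\lambda)$.*

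*Proof.* (1) Suppose that $\mathcal H_\lambda\varphi\le A$, and put $p=\varphi'$. Dropping nonnegative terms gives $p'\le C(1+y^2)-p^2/2$. Consequently $|p|\le C(1+|y|)$, since otherwise $p$ would blow up within distance one, forward or backward.

Where $y$ is large and $p<0$, we have $gp\ge0$ and therefore $p'\le2A/a-p^2$. Again $p$ cannot blow up, so
$$\varphi'\ge-C\ \text{ on }[0,\infty),\qquad\text{and symmetrically}\quad\varphi'\le C\ \text{ on }(-\infty,0].\tag{7.1}$$

(2) Let $\lambda,\mu,A$ be as in Assumption 3.1. Take $\mu_1>\lambda$ close to $\lambda$, and put $\mu_2=\mu$. Choose selectors $\eta_i$ and functions $\varphi_i$ with $\mathcal H_{\mu_i}^{\eta_i}\varphi_i\le A_i<\infty$. We can keep $A_1<A$ fixed as $\mu_1\downarrow\lambda$.

With $\psi=\delta y^2$ and $\theta_i=\lambda/\mu_i$, put $\phi_i=\theta_i\varphi_i+(1-\theta_i)\psi$. By joint convexity,
$$\mathcal H_\lambda^{\eta_i}\phi_i\le\theta_iA_i-(1-\theta_i)\ell .$$
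For $i=1$ this is at most $A$ everywhere, once $\mu_1$ is close enough to $\lambda$. For both $i$ and large $|y|$ it is at most $-c_0y^2$, and part (1) gives $c_0\le\phi_i'(y)/y\le C$. Here $c_0>0$ denotes a small constant.

In the variable $z=1/\phi'$,
$$z^2\mathcal H_\lambda^\eta\phi=\tfrac a2(1-z')+zg(y,\eta)+\lambda rz^2+\tfrac\kappa2|zm(y,\eta)+k^\top|_s^2 .$$
For $z$ of fixed sign, the right-hand side is convex in $(z,z',z\eta)$, because $g$ and $m$ are affine in $\eta$.

Let $\vartheta$ be a smooth cutoff that equals $0$ for $|y|\le\rho$ and $1$ for $|y|\ge\rho+1$, with $|\vartheta'|\le2$. Put $z_i=1/\phi_i'$. For $|y|\ge\rho$ define
$$z=(1-\vartheta)z_1+\vartheta z_2,\qquad z\eta=(1-\vartheta)z_1\eta_1+\vartheta z_2\eta_2 .$$
On $[-\rho,\rho]$ keep $\phi=\phi_1$ and $\eta=\eta_1$. This defines a selector $\eta$ and a function $\phi\in C^2$.

For $|y|\ge\rho$, convexity gives $z^2\mathcal H_\lambda^\eta\phi\le-c_0/C^2+C'/\rho$, which is negative for large $\rho$. So $\mathcal H_\lambda^\eta\phi\le A$ everywhere. Since $\eta=\eta_2$ outside a compact set, $\mathcal H_\mu^\eta\varphi_2$ is bounded above. This proves Assumption 3.1.

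(3) Let $A>\Lambda(\lambda)$, and take $\eta$ and $\varphi$ from (2.2). We make $\varphi$ bounded below at an arbitrarily small cost. Put
$$\hat a=a+\kappa ks^{-1}k^\top,\qquad\hat b=g+a\varphi'+\kappa ks^{-1}(m+k^\top\varphi').$$
Let $\varsigma$ be smooth, odd and nondecreasing, with $\varsigma=1$ on $[1,\infty)$. Define
$$v(y)=1+\varepsilon\int_0^y\varsigma(x)\exp\Big(-\frac2a\int_0^x\hat b\Big)dx\ge1,\qquad\tilde\varphi=\varphi+\frac a{\hat a}\ln v .$$
A direct computation gives
$$\mathcal H_\lambda^\eta\tilde\varphi=\mathcal H_\lambda^\eta\varphi+\frac a{\hat a}\,\frac{\frac a2v''+\hat bv'}v\le A+C\varepsilon .$$

Suppose that $y$ is large and $\varphi(y)<0$. By (7.1), $\int_0^y|\varphi'|\le Cy$. Integrating $\mathcal H_\lambda^\eta\varphi\le A$ over $[0,y]$ then gives $\int_0^y|m+k^\top\varphi'|_s^2\le Cy^2$. By the Cauchy–Schwarz inequality and mean reversion,
$$\int_0^x\hat b\le-c_0y^2+Cy^{3/2}\qquad\text{for }x\in[y-1,y].$$
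Thus $\ln v(y)$ is at least of order $y^2$, whereas $\varphi(y)\ge-Cy$. Negative $y$ are treated in the same way, so $\tilde\varphi$ is bounded below.

Under the prior of $\eta$, (2.1) now gives $E_Q[(X_T^\pi)^\lambda]\le C_\varepsilon e^{(A+C\varepsilon)T}$ for every $\pi$. ∎

### 7.2. A nonconvex growth rate

Let $W^1,W^2$ be independent Brownian motions, and consider
$$dR=m(Y)\,dt+dW^1,\qquad dY=(-Y+\eta_t)\,dt+dW^2,\qquad|\eta_t|\le M.$$
Choose smooth monotone functions $r$ and $m$ such that

- $r=2$ on $(-\infty,0]$ and $r=1$ on $[1,\infty)$;
- $m=0$ on $(-\infty,-1]$ and $m=1$ on $[0,\infty)$.

**Proposition 7.2.** *For large $M$, the optimal growth rate of robust power utility is not convex in $\lambda\in(0,1)$.*

*Proof.* We have $\mathcal H_\lambda\varphi=\mathcal H_0\varphi+U$, where $U=\lambda r+\kappa m^2/2$. Since $\Lambda(0)=0$, this gives $\Lambda(\lambda)\ge\min U$.

The minimum of $U$ is attained on the whole interval $[y_*-1,y_*+1]$, where $y_*$ is $-2$ or $2$. For $\varphi=\varepsilon(y-y_*)^2$ with $0<\varepsilon\le1$,
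$$\mathcal H_\lambda\varphi\le\varepsilon-2\varepsilon(M-2)|y-y_*|+U.$$
This is at most $\varepsilon+\min U$ for large $M$. Hence, as $M\uparrow\infty$,
$$\Lambda(\lambda)\longrightarrow\min U=\min\Big\{2\lambda,\ \lambda+\frac\lambda{2(1-\lambda)}\Big\}.$$
At $\lambda=1/2$ the limit has left derivative $3$ and right derivative $2$. Pointwise limits of convex functions are convex, so the claim follows. ∎

In this model the outperformance exponents determine only the convex hull of $\Lambda$, and Varadhan's formula fails.

### 7.3. Stationary strategies are not sufficient

Consider the model with $r=0$ and
$$dR=\eta_tY\,dt+dW^1,\qquad dY=-(2\eta_t-3)Y\,dt+dW^2,\qquad\eta_t\in[3,5].$$
It belongs to the class of [16], with reference value $\eta=4$. The positive constant short rate required there would only shift the thresholds. Call a strategy *stationary* if $\pi_t=\varpi(Y_t)$ for a locally bounded Borel function $\varpi$.

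**Proposition 7.3.**

(i) *We have $\bar\lambda=49/74$, and with $\kappa=\lambda/(1-\lambda)$,*
$$\Lambda(\lambda)=\begin{cases}3\kappa/(4-\kappa),&0\le\kappa\le8/5,\\ \frac12\big(7-\sqrt{49-25\kappa}\big),&8/5\le\kappa\le49/25.\end{cases}$$
*Thus $\Lambda$ is convex, is $C^1$ on $(0,\bar\lambda)$, and is steep at $\bar\lambda$.*

(ii) *For $4/7<\lambda\le49/74$, no solution of the EBE satisfies the ergodicity condition in [16, Assumption 4.1(b)].*

(iii) *For $c=16/3$ the optimal outperformance exponent is $-5/3$, but*
$$\sup_{\pi\ \mathrm{stationary}}\ \limsup_{T\uparrow\infty}\frac1T\ln\inf_QQ[L_T^\pi\ge c]<-\frac53 .$$

*Proof.* (1) Let $\lambda>0$ and $p=\varphi'$. For $y\ne0$ we have $2\mathcal H_\lambda\varphi=p'+y^2h(p/y)$, where
$$h(z)=\min_{3\le\eta\le5}\{z^2-2(2\eta-3)z+\kappa\eta^2\}.$$
The unconstrained minimizer is $\eta=2z/\kappa$. It follows that the smallest zero $z_*$ of $h$ is twice the value stated in (i). For $\kappa>49/25$ there is no zero, and we put $z_*=\infty$. If $z_*$ is finite, $\varphi=z_*y^2/2$ solves the EBE with constant $z_*/2$.

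Suppose that $\mathcal H_\lambda\varphi\le A$ with $0\le2A<z_1<z_*$. By symmetry we may assume $p(0)\le0$. Then $p<z_1y$ for small $y>0$. The graph of $p$ cannot reach the line $z_1y$, because $p'\le2A<z_1$ there.

For $z\le z_1$ we have $h(z)\ge c_0(1+z^2)$ with $c_0>0$. So $p'\le2A-c_0(y^2+p^2)$, and $p$ blows up. This contradiction proves (i).

The condition in [16] reads $y(-(2\eta-3)y+\varphi'(y))\le-C_2y^2+C_3$ for all $\eta$, with $C_2>0$. At $\eta=3$ it forces $p\le3y$ for large $y$. For $\lambda>4/7$ we have $z_*>3$, and the same blow-up occurs. This proves (ii).

(2) From (i), $\Lambda(1/2)=1$ and $\Lambda'(1/2)=16/3$. Hence $I(16/3)=5/3$, and Theorem 3.1 gives the first claim of (iii).

Take a stationary strategy and a constant $\eta$, and put $K=2\eta-3$. Condition on $Y$ and change the law of $Y$ to Wiener measure. This gives
$$E_Q[(X_T^\pi)^\lambda]=e^{K(T+y_0^2)/2}\,E^{\rm Wiener}_{y_0}\Big[e^{-KY_T^2/2-\int_0^TU(Y_t)\,dt}\Big],$$
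where
$$U=\tfrac12K^2y^2-\lambda\eta y\varpi+\tfrac12\lambda(1-\lambda)\varpi^2 .$$
For $U\ge0$, let $e(U)$ be the infimum of $\int(\frac12\phi'^2+U\phi^2)$ over $\|\phi\|_2=1$. The Feynman–Kac semigroup has $L^2$ norm $e^{-te(U)}$, and at time one it maps $L^2$ into the bounded functions. By Chebyshev's inequality, the exponent of the strategy is therefore at most $K/2-e(U)-\lambda c$.

We use two choices of $(\eta,\lambda)$. The choice $(4,\frac12)$ gives the bound
$$-\tfrac16-e(U_1),\qquad U_1=\tfrac92y^2+\tfrac18(\varpi-8y)^2 .$$
The choice $(3,\frac9{20})$ gives the bound
$$-\tfrac9{10}-e(U_2),\qquad U_2=\tfrac92y^2-\tfrac{27}{20}y\varpi+\tfrac{99}{800}\varpi^2\ge\tfrac9{11}y^2 .$$

Suppose that the exponents of a sequence $\varpi_N$ tend to $-5/3$. Then $e(U_1)\to3/2$, which is the ground state energy of the potential $\frac92y^2$. By the spectral gap of the harmonic oscillator, nonnegative near-minimizers converge in $H^1$, and hence uniformly, to the Gaussian ground state. It follows that $\varpi_N\to8y$ in $L^2_{\rm loc}$.

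Consequently $U_2\to\frac{81}{50}y^2$ in $L^1_{\rm loc}$, and this limit has ground state energy $9/10$. Because $U_2\ge\frac9{11}y^2$, near-minimizers for $U_2$ of bounded energy have a subsequence that converges in $L^2$, locally uniformly and weakly in $H^1$. Hence $\liminf e(U_2)\ge9/10$. The exponents then have upper limit at most $-9/5$, a contradiction. ∎

**Remark 7.1.** The nearly optimal strategies proposed in [16, Section 7] are stationary. Proposition 7.3 shows that convexity, smoothness and steepness of $\Lambda$ are not enough to justify them. This remark concerns the statement in [16]; we have not consulted the thesis cited there. The duality formula itself is correct by Theorem 3.1.

## Appendix

**Lemma A.1.** *Let $\sigma$ be a finite stopping time, $\tau\ge0$ and $b\ge1$. Put $\sigma'=\inf\{t\ge\sigma+\tau:\ell(Y_t)\le b\}$. For every $Q\in\mathcal Q$,*
$$E_Q\big[e^{b(\sigma'-\sigma-\tau)}\mid\mathcal F_\sigma\big]\le e^{\psi(Y_\sigma)+C_0\tau}.$$

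*Proof.* By (2.1) with $\lambda=0$, the process $\exp(\psi(Y_t)+\int_0^t\ell(Y_v)\,dv)$ is a supermartingale. We have $\psi\ge0$ and $\ell\ge-C_0$, and $\ell(Y)>b$ on $(\sigma+\tau,\sigma')$. Apply optional sampling and monotone convergence. ∎

**Lemma A.2.** *For each compact $K\subset\mathcal O$ there are a compact $K'\subset\mathcal O$ and a constant $C$ such that for all $Q\in\mathcal Q$, $t\ge0$ and $h\ge1$,*
$$Q\big[Y_{t+h}\in B,\ Y\in K'\text{ on }[t,t+h]\ \big|\ \mathcal F_t\big]\ge e^{-Ch}\quad\text{on }\{Y_t\in K\}.$$

*Proof.* Join $Y_t$ to $y_0$ by a path $\gamma$, chosen measurably, that has uniformly bounded speed, lies in a fixed compact subset of $\mathcal O$, and equals $y_0$ from time $t+1$ on. Let $\delta>0$ be smaller than the radius of $B$ and smaller than the distance from that compact set to $\partial\mathcal O$.

Put $\xi=\delta^2-|Y-\gamma|^2$. While $\xi>0$, ellipticity shows that the drift of $\xi^2$ is at least
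$$c_0(\delta^2-\xi)-C'\xi\ge-C\xi^2 .$$
Thus $e^{C(v-t)}\xi_v^2$, stopped at the first zero of $\xi$, is a submartingale. Since $\xi_t^2=\delta^4$ and $\xi^2\le\delta^4$ up to that time, the probability that $\xi$ has no zero by time $t+h$ is at least $e^{-Ch}$. ∎
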